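# The Ground State of Holographic QCD at Arbitrary Brane Separation and Baryon Density

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the ground state of probe D8-branes in the confining D4/D8 model of QCD without assuming an ansatz. For every asymptotic separation, the U-shaped embedding that breaks chiral symmetry is shown to be the unique minimum of the Dirac-Born-Infeld plus Wess-Zumino energy. The competing configurations may have arbitrary shape, topology, velocity, flux and $S^4$ dependence. In the $SO(5)$ singlet sector we also find the minimum energy at every baryon density. It is given by quadratures and is attained by a smooth embedding carrying a layer of wrapped D4-branes. No spatially modulated configuration lies below it. It follows that the mass of a wrapped D4-brane is a sharp lower bound on the energy per baryon, and that this sector has no first-order transition at zero temperature. The proofs use a family of calibrations that exists although the background breaks all supersymmetry.

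## 1. Introduction

The D4/D8 model of Sakai and Sugimoto [1] describes large $N_c$ QCD by $N_f$ probe D8-branes in Witten's D4 background [2]. Chiral symmetry is broken because the D8-branes and anti-D8-branes join into a U-shaped surface, and baryons are D4-branes wrapped on $S^4$ [3]. All hadron physics in the model is an expansion about this surface. Since supersymmetry is absent, it is not automatic that the surface is the state of lowest energy.

The existing evidence is perturbative. Ref. [1] established stability of the antipodal embedding under small $SO(5)$ singlet deformations. For other separations, the scalar spectrum was studied in Ref. [4], and linear stability was proved analytically in two limits in Ref. [5]. Away from the antipodal case, baryons also pull on the branes and attract each other. Kaplunovsky and Sonnenschein [6] found that this attraction is weaker than the vector repulsion between two baryons. Their calculation does not cover many baryons deforming the brane by a finite amount.

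At finite density the usual method is to compare trial states. These include a cusp with pointlike baryons [7], continuous radial distributions [8, 9], multiple layers [10], soliton crystals [11] and chiral density waves [12]. Modulated instabilities have also been found [13], and Ref. [14] reviews the subject. Such comparisons bound the ground state energy only from above.

In this paper we derive lower bounds and show that they are attained. Let $\lambda=g_{YM}^2N_c$, and let $m_0=\lambda N_cM_{\rm KK}/27\pi$ be the baryon mass estimated in Ref. [1]. We obtain two results, both for every separation $L$.

1. Every configuration of baryon number $B$ has energy at least $m_0|B|$ above the U-shaped embedding. Zero energy is possible only for that embedding with a flat gauge field.
2. Among all $SO(5)$ singlet configurations, homogeneous or not, the minimum energy at each baryon density is given by (5.1). In particular, the energy is at least $(U_0/U_{\rm KK})\,m_0|B|$, where $U_0$ is the tip of the vacuum embedding. This coefficient is optimal.

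We work with classical probes and neglect derivative corrections and open string tachyons. Each sheet of D8-brane carries the full Abelian Dirac-Born-Infeld (DBI) action. The lower bounds extend to $U(N_f)$ gauge fields in the Yang-Mills approximation used in Ref. [1].

The paper is organized as follows. In §2 we specify the configurations and their energy. The calibrations are constructed in §3. They are applied to the vacuum in §4 and to baryonic matter in §5, and §6 contains a discussion. Two estimates are proved in the appendices.

Calibrations are due to Harvey and Lawson [15]. They were extended to D-branes with magnetic and electric flux in Refs. [16, 17], and used in non-supersymmetric vacua in Ref. [18]. The homogeneous state in §5 belongs to the mean-field description introduced by Rozali, Shieh, Van Raamsdonk and Wu [8] for antipodal branes. De Boer, Chowdhury, Heller and Jankowski [9] included the embedding function in that description. The new results here are the calibrations and the proof of global minimality.

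## 2. D4/D8 system

### 2.1 The D4 background

We measure $U$ in units of $U_{\rm KK}$, the coordinates $x^\mu,\tau$ in units of $3/(2M_{\rm KK})$, and proper lengths in units of $(\lambda/3)^{1/2}l_s$. The background is
$$
ds^2=U^{3/2}\left(\eta_{\mu\nu}dx^\mu dx^\nu+f\,d\tau^2\right)+U^{-3/2}\left(\frac{dU^2}{f}+U^2d\Omega_4^2\right),\qquad f=1-U^{-3},
\tag{2.1}
$$
with $e^\phi\propto U^{3/4}$ and $\tau\sim\tau+4\pi/3$. There are $N_c$ units of $F_4$ flux through $S^4$, whose unit volume form $\epsilon_4$ integrates to $V_4$. In the gauge regular at $U=1$, the dual potential is $C_5\propto dx^0\wedge\gamma$, where
$$
\gamma=(U^3-1)\,d^3x\wedge d\tau .
\tag{2.2}
$$

On the cigar spanned by $(U,\tau)$ we use the metric whose length is the energy of a static string:
$$
d\ell^2=d\rho^2+b^2d\tau^2,\qquad d\rho=\frac{dU}{\sqrt f},\qquad b=\sqrt{U^3-1}.
\tag{2.3}
$$
A D8-brane lying along a curve in the cigar has energy density $\int W d\ell$, with $W=U^{5/2}$. We also need
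$$
P=Wb,\qquad P'\equiv\frac{dP}{d\rho}=\frac{8U^3-5}{2},\qquad G=\frac{W}{P'} .
\tag{2.4}
$$
Space is a three-torus of arbitrary shape and volume $V$.

### 2.2 Configurations and their energy

At a given time, the D8-branes form an oriented, piecewise smooth, properly immersed hypersurface $\Sigma$ without boundary. It may be disconnected or self-intersecting. At large $U$ it consists of $N_f$ graphs $\tau(\vec x,U,\Omega_4)$ tending uniformly to $L/2$, and $N_f$ oppositely oriented graphs tending uniformly to $-L/2$. Here $0<L\le2\pi/3$, and $L=2\pi/3$ is the antipodal case.

The brane carries a magnetic field $\mathcal F=(6\pi/\lambda)F$, an electric displacement $\Pi$ and a normal momentum $\varpi$. We also allow wrapped D4-branes and fundamental strings, discrete or smeared, in a bounded range of $U$.

The phase-space form of the DBI action [19] gives, in an orthonormal frame,
$$
\mathcal H=\sqrt{\det(1+\mathcal F)+|\Pi|^2+|\mathcal F\Pi|^2+\varpi^2}\ .
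\tag{2.5}
$$
The term $\mathcal F\Pi$ is the tangential momentum, fixed by the diffeomorphism constraint. Because $e^{-\phi}\sqrt{|g_{00}|}$ is constant, the energy of the part $\Sigma_\Lambda$ with $U\le\Lambda$ is
$$
E_\Lambda=\frac1{V_4}\int_{\Sigma_\Lambda}\left(\mathcal H\,{\rm vol}-\gamma\wedge\tfrac12\mathcal F^2\right)+E_{\rm src},
\qquad
E_{\rm src}\ge\int\frac U3\,|dq_4|+\int_{\rm strings}d\ell .
\tag{2.6}
$$
The unit of energy is $m_0\lambda^2/144\pi^4$. The sign convention for the $\gamma$ term will not matter. The signed measure $q_4$ describes the D4-branes, and strings are weighted by the quark number they carry. The other Chern-Simons coupling, $F_4\wedge A\wedge F^2$, enters only through Gauss's law.

We define $E$ as the lower limit, for $\Lambda\to\infty$, of $E_\Lambda$ minus its value on the U-shaped vacuum. The quark charge and baryon number are
$$
dq=\frac3{V_4}\,\epsilon_4\wedge\tfrac12\mathcal F^2+dq_4,\qquad Q=\int dq,\qquad B=\frac{\lambda^2}{432\pi^4}\,Q ,
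\tag{2.7}
$$
and we assume $\int|dq|<\infty$. In these units $m_0|B|$ equals $|Q|/3$.

In the singlet sector, $\Sigma=\Sigma_4\times S^4$. The fields have no components along $S^4$ and do not depend on it, and strings are smeared over it. The $\gamma$ term then vanishes, and the D8 energy is $\int U\mathcal H\,{\rm vol}_4$. Gauss's law reads
$$
\int_{\Sigma_4}U^{1/4}\,\Pi\cdot\nabla h\ {\rm vol}_4+\int_{\rm strings}dh=-\int h\,dq
\tag{2.8}
$$
for every $C^1$ function $h$ with compact support on the configuration.

## 3. Probe D8-brane configurations

### 3.1 A foliation of the cigar

Fix $D\ge0$, which will be the asymptotic electric flux. For $p>0$, let $u$ solve $P(u)=p$. For $U\ge u$ define
$$
\sin\vartheta=\frac pP,\qquad
\tan\psi=\min\left\{k,\ \frac{D}{W\cos\vartheta}\right\},\qquad
k=\sqrt{\frac f{9-f}},\qquad
\mathsf D=W\cos\vartheta\tan\psi .
\tag{3.1}
$$
The product $kW\cos\vartheta$ increases from zero to infinity with $U$, so it equals $D$ at a single point $U_*$. On the *inner segment* $u\le U\le U_*$ we have $\sin\psi=\sqrt f/3$. On the *outer segment* $U>U_*$ we have $\mathsf D=D$ and $\sin\psi<\sqrt f/3$.

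Integrating at fixed $p$, we set
$$
\tau=\int_u^U\frac{\tan\vartheta\cos\psi}{b}\,d\rho=\int_\vartheta^{\pi/2}G\cos\psi\,d\vartheta',
\tag{3.2}
$$
$$
\varphi=\frac u3+\int_u^U\sin\psi\,d\rho,\qquad
S=p\tau+\int_u^UW\cos\vartheta\cos\psi\,d\rho .
\tag{3.3}
$$
In the second form of (3.2), the integrand is evaluated where $P=p/\sin\vartheta'$. The curve (3.2) together with its image under $\tau\to-\tau$ will be called a leaf. For $D=0$ the leaves are the embeddings of Ref. [1]. By construction,
$$
0<\varphi\le U/3,\qquad\text{with equality on the inner segment.}
\tag{3.4}
$$

We now show that the leaves do not cross. With $v=U^3$, (2.4) gives
$$
\eta\equiv-\frac{d\log G}{d\log P}=\frac{(v-1)(8v+25)}{(8v-5)^2}\ge\frac f8,\qquad
\frac{d\log W}{d\log P}=\frac{5(v-1)}{8v-5}\le5\eta .
\tag{3.5}
$$
Let $\tilde\eta=-p\,\partial_p\log(G\cos\psi)$ at fixed $\vartheta'$. On the inner segment $\cos\psi$ decreases with $U$. On the outer segment $d\log\cos\psi=\sin^2\psi\,d\log W$ at fixed $\vartheta'$. Hence
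$$
\tilde\eta\ge\eta\quad(\text{inner}),\qquad
\tilde\eta\ge(1-5\sin^2\psi)\,\eta\ge\tfrac49\eta\quad(\text{outer}).
\tag{3.6}
$$
Differentiating (3.2) at fixed $U$, we obtain
$$
j\equiv-b\cos\vartheta\,\partial_p\tau=\frac{\cos\psi}{P'}+\frac{b\cos\vartheta}{p}\int_\vartheta^{\pi/2}\tilde\eta\,G\cos\psi\,d\vartheta'>0 .
\tag{3.7}
$$

Since $G(1)=2/3$, we have $\tau\to\pi/3$ as $p\to0$. The leaves therefore foliate the half-cigar $|\tau|<\pi/3$, and the antipodal diameter is the limiting leaf $p=0$.

The asymptotic value of $\tau$ decreases strictly from $\pi/3$ to $0$ as $p$ grows. Thus exactly one leaf ends at $\tau=\pm L/2$. We call it $\Gamma_D$, and we denote the limit of $\varphi$ along it by $\mu(D)$. The vacuum is $\Gamma_0$, and $\mu(0)=U_0/3$.

We extend $S$ as an odd function of $\tau$ and $\varphi$ as an even one. We then extend both to the other half of the cigar by reflection across the diameter.

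### 3.2 The calibration

Consider the region $0<\tau<\pi/3$, and write $\varphi_p=\partial_p\varphi|_U$. The integral in $S$ has $p$-derivative $-\tau-\mathsf D\varphi_p$. Indeed, $\partial_p(W\cos\vartheta)=-\tan\vartheta/b$, the angle $\psi$ is independent of $p$ on the inner segment, and $W\cos\vartheta\,\partial_p\cos\psi=-D\,\partial_p\sin\psi$ on the outer one. It follows that
$$
dS+\mathsf D\,d\varphi=p\,d\tau+\frac{W\cos\vartheta}{\cos\psi}\,d\rho=\sqrt{W^2+\mathsf D^2}\ \mathbf t ,
\tag{3.8}
$$
where $\mathbf t$ is the unit one-form along the leaf in the metric (2.3). Eliminating $dp$ with (3.2) and (3.7) gives
$$
d\varphi=(\sin\psi+\alpha\sin\vartheta\cos\psi)\,d\rho-\alpha\cos\vartheta\ b\,d\tau,\qquad\alpha=\varphi_p/j .
\tag{3.9}
$$

Appendix A proves the central estimate, valid for all $D$, $p$ and $U$:
$$
|d\varphi|<1 .
\tag{3.10}
$$
It also shows that $\alpha\to0$ as $p\to0$ at fixed $U$. The differentials (3.8) and (3.9) therefore continue across $\tau=0$ and across the diameter, and $S$ and $\varphi$ are $C^1$ on the whole cigar.

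Put $\tan\chi=\mathsf D/W$. The component of $d\varphi$ along the leaf is $\sin\chi$. By (3.8), there is a function $\beta$ such that
$$
d\varphi=\sin\chi\,\mathbf t+\beta\cos\chi\,\mathbf t_\perp,\qquad
\frac{dS}W=\cos\chi\,\mathbf t-\beta\sin\chi\,\mathbf t_\perp .
\tag{3.11}
$$
The estimate (3.10) is equivalent to $|\beta|<1$. Consequently, as quadratic forms,
$$
\left(\frac{dS}{W}\right)^2+d\varphi^2=\mathbf t^2+\beta^2\,\mathbf t_\perp^2\le d\ell^2 ,
\tag{3.12}
$$
with equality only in the direction of the leaves.

Finally, we evaluate the integral of $dS$ over an arbitrary configuration. Along each end of $\Sigma$, the leaf label tends uniformly to that of $\Gamma_D$, by the monotonicity in $p$. Hence $\varphi\to\mu(D)$ there. On the outer segment $|\partial_\tau(S+D\varphi)|=p$, which stays bounded. The value of $S$ on an end at $U=\Lambda$ therefore differs by $o(1)$ from its value $\pm S_D(\Lambda)$ on $\Gamma_D$. Stokes' theorem gives
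$$
\frac1{V_4}\int_{\Sigma_\Lambda}dS\wedge d^3x\wedge\epsilon_4=2N_fV\,S_D(\Lambda)+o(1).
\tag{3.13}
$$

## 4. Stability of the vacuum

In this section $D=0$, and no symmetry is assumed. We have $dS=W\mathbf t$, so the form $dS\wedge d^3x\wedge\epsilon_4$ has unit norm in the spatial metric of (2.1). It restricts to $(n\cdot\nu)\,{\rm vol}$ on $\Sigma$, where $n$ and $\nu$ are the unit normals of $\Sigma$ and of the leaves. The vacuum energy with cutoff is $2N_fVS_0(\Lambda)$.

The Ramond-Ramond term in (2.6) has no definite sign and must be controlled by the DBI term. The forms $\gamma$ and $\epsilon_4$ are decomposable, with norms $\sqrt f<1$ and $1/U\le1$. Appendix B shows that, on any hyperplane,
$$
\sqrt{\det(1+\mathcal F)}\ {\rm vol}\ \ge\ {\rm vol}+\frac1{\sqrt f}\left|\gamma\wedge\tfrac12\mathcal F^2\right|+U\left|\epsilon_4\wedge\tfrac12\mathcal F^2\right| ,
\tag{4.1}
$$
where the middle term is zero at $U=1$. We insert (4.1) into (2.6) and subtract (3.13). Using $1-n\cdot\nu=\frac12|n-\nu|^2$, we arrive at the first result:
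$$
\boxed{\ E\ \ge\ \frac1{2V_4}\int_\Sigma|n-\nu|^2\,{\rm vol}+\frac{|Q|}3\ }
\tag{4.2}
$$

Suppose that $E=0$. Then every inequality used is an equality, so there are no sources, $\Pi=\varpi=0$ and $n=\nu$. Because $\sqrt f<1$, (4.1) also forces $\gamma\wedge\mathcal F^2=0$. This in turn requires $\det(1+\mathcal F)=1$, that is, $\mathcal F=0$.

The condition $n=\nu$ makes $\Sigma$ a union of complete leaves, and the boundary conditions select $N_f$ copies of $\Gamma_0$. What remains is a flat connection, whose holonomy along $\Gamma_0$ is the constant Nambu-Goldstone mode.

The chirally broken vacuum is thus the unique ground state for every $L$, up to flat connections. Along any energy-conserving solution, (4.2) bounds the total tilt of the brane away from the leaves by the initial energy. In particular, no fluctuation has negative energy, in any representation of $SO(5)$.

## 5. Baryonic matter

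We now restrict to the singlet sector and take $Q\ge0$. The case $Q<0$ follows by charge conjugation. Define
$$
e(D)=\Omega(D)+2D\,\mu(D),\qquad
\Omega(D)=2\lim_{\Lambda\to\infty}\left[S_D(\Lambda)-S_0(\Lambda)\right].
\tag{5.1}
$$
The limit exists because $W\cos\vartheta\cos\psi=W+O(U^{-5/2})$. We will show that the minimum energy at charge $Q=2DN_fV$ is exactly $N_fVe(D)$.

### 5.1 Lower bound

On the four-dimensional surface $\Sigma_4$, let $\mathcal F$ have skew eigenvalues $|f_1|\ge|f_2|$. Then $|\mathcal F\Pi|^2\ge f_2^2|\Pi|^2$, and
$$
\mathcal H^2\ge1+|\Pi|^2+f_1^2+f_2^2\,(1+|\Pi|^2)+f_1^2f_2^2\ge\left(\sqrt{1+|\Pi|^2}+|f_1f_2|\right)^2 .
\tag{5.2}
$$
By (2.7), $|f_1f_2|\,{\rm vol}_4$ is one third of the absolute value of the dissolved quark charge.

Let $\kappa\in[0,1]$ be the length of the projection of $n$ on the cigar. Let $\hat e$ be a vector tangent to both the cigar and $\Sigma_4$, of unit length in (2.3). Keeping track of the warp factors, we find
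$$
|dS\wedge d^3x|=U\kappa\,\frac{|dS(\hat e)|}W\,{\rm vol}_4,\qquad
\left|U^{1/4}\,\Pi\cdot\nabla\varphi\right|\le U|\Pi|\sqrt{\kappa^2d\varphi(\hat e)^2+(1-\kappa^2)|d\varphi|^2}\ .
\tag{5.3}
$$
By (3.10) and (3.12),
$$
\kappa^2\left[\frac{dS(\hat e)^2}{W^2}+d\varphi(\hat e)^2\right]+(1-\kappa^2)|d\varphi|^2\le1 .
$$
The Cauchy-Schwarz inequality therefore gives
$$
U\sqrt{1+|\Pi|^2}\ {\rm vol}_4\ \ge\ dS\wedge d^3x+\left|U^{1/4}\,\Pi\cdot\nabla\varphi\right|{\rm vol}_4 .
\tag{5.4}
$$

To avoid assuming anything about the flux at infinity, we flatten $\varphi$ near its limit $\mu=\mu(D)$. Choose a smooth function $\varphi_\epsilon$ of $\varphi$ that equals $\mu$ for $\varphi$ near $\mu$, has slope in $[0,1]$, and satisfies $|\varphi_\epsilon-\varphi|\le\epsilon$. The inequality (5.4) still holds with $\varphi_\epsilon$. By (3.10), the energy of the strings is at least $\int d\varphi_\epsilon$. Thus
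$$
E_\Lambda\ge\int dS\wedge d^3x+\int U^{1/4}\,\Pi\cdot\nabla\varphi_\epsilon\,{\rm vol}_4+\int_{\rm strings}d\varphi_\epsilon+\int\frac U3\,|dq| .
\tag{5.5}
$$

The function $\varphi_\epsilon-\mu$ has compact support on the configuration. For large $\Lambda$, Gauss's law (2.8) turns the two middle terms into $\int(\mu-\varphi_\epsilon)\,dq$. By (3.4), the last term is at least $\int\varphi\,dq$. We now use (3.13) and let $\Lambda\to\infty$, and then $\epsilon\to0$. This gives the second result:
$$
\boxed{\ E\ \ge\ \mu(D)\,Q+N_fV\,\Omega(D)\qquad\text{for every }D\ge0\ }
\tag{5.6}
$$
Choosing $D=Q/2N_fV$ yields $E\ge N_fVe(D)$.

### 5.2 The ground state

Place $N_f$ static branes on $\Gamma_D$, with $\mathcal F=0$. Let each carry the flux $\mathsf D$ of (3.1) per unit three-volume, directed away from the tip. Regarded as a signed quantity, $\mathsf D$ increases from $-D$ to $D$ along $\Gamma_D$. Gauss's law is satisfied by a layer of D4-branes with $dq_4=d\mathsf D\,d^3x$ on each brane.

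This layer occupies the inner segment, where $\varphi=U/3$. By (3.8), the energy per flavor and unit volume is
$$
\int\sqrt{W^2+\mathsf D^2}\,d\ell+\int\frac U3\,d\mathsf D=\int dS+\int d(\varphi\,\mathsf D)=2S_D(\Lambda)+2D\mu+o(1).
\tag{5.7}
$$
After subtraction of the vacuum energy, this equals $e(D)$. The bound is therefore attained. In physical units, the baryon density and chemical potential are
$$
n_B=\frac{N_f\lambda^2M_{\rm KK}^3}{729\pi^4}\,D,\qquad\mu_B=3m_0\,\mu(D).
\tag{5.8}
$$

Smearing the D4-branes is inessential at large $\lambda$. For fixed $D>0$, the layer is a compact four-dimensional region with charge density bounded above and below. Divide it into cells of one baryon each, of diameter $O(\lambda^{-1/2})$, and move the charge of each cell to a point. Gauss's law is restored by adding flux along the paths of transport. At $\mathcal F=0$, $\mathcal H$ is 1-Lipschitz in $\Pi$, so the energy per unit charge changes by $O(\lambda^{-1/2})$. Pointlike baryons thus approach the bound as $\lambda\to\infty$.

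### 5.3 Equation of state

We collect four consequences.

**Baryon mass.** Setting $D=0$ in (5.6) gives $E\ge U_0|Q|/3$. In physical units,
$$
E\ge\frac{U_0}{U_{\rm KK}}\,\frac{\lambda N_cM_{\rm KK}}{27\pi}\,|B| .
\tag{5.9}
$$
Applying (5.6) to the vacuum gives $\Omega(D)\le0$. Hence $\mu(0)\le e(D)/2D\le\mu(D)$. Since $\mu(D)$ is continuous, the coefficient in (5.9) is optimal. However many baryons act together to pull the brane down, they cannot bind at order $\lambda N_c$ per baryon.

**Absence of first-order transitions.** Apply (5.6) with parameter $D_1$ to the ground state with parameter $D_2$. This gives
$$
e(D_2)\ge e(D_1)+2\mu(D_1)\,(D_2-D_1).
\tag{5.10}
$$
For a homogeneous state the boundary flux is finite, so we can take $\epsilon=0$ in the derivation. Equality would then require equality in (5.4) at every point. Because $|\beta|<1$, the brane would have to follow a leaf of the $D_1$ family and carry its flux $\mathsf D$. This forces $D_2=D_1$.

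Thus $e$ is strictly convex, $de/dD=2\mu$, and $\mu(D)$ is continuous and strictly increasing. The density vanishes up to $\mu=U_0/3$ and is a continuous function of $\mu$ everywhere.

**Shape of the brane.** The same equality argument shows that the cusp solution of Ref. [7], whose flux jumps at the cusp, has energy strictly above $e(D)$ for every $D>0$.

At fixed $p$, the asymptotic value of (3.2) decreases with $D$. For $L<2\pi/3$, the tip of the ground state therefore sinks monotonically as the density grows. It tends to the height fixed by
$$
\frac L2=\int_0^{\pi/2}G\sqrt{1-f/9}\ d\vartheta .
\tag{5.11}
$$
By contrast, the cusp of Ref. [7] first sinks and then rises.

**High density.** As $D\to\infty$, (3.1) and (3.3) give $U_*\simeq(8D^2)^{1/5}$ and
$$
\mu\simeq D^{2/5}\left[\frac{8^{1/5}}3+\int_{8^{1/5}}^\infty\frac{dx}{\sqrt{1+x^5}}\right],
\tag{5.12}
$$
independently of $L$.

### 5.4 Multi-flavor Yang-Mills action

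Consider $N_f$ coincident branes with a common embedding, arbitrary but instantaneously at rest. Let them carry a Hermitian $U(N_f)$ gauge field in the Yang-Mills approximation, so that
$$
\mathcal H=N_f+\tfrac12\,{\rm tr}\left(|\mathcal F|^2+|\Pi|^2\right).
\tag{5.13}
$$
The form $\mathcal F^2$ is now traced, and (2.8) holds for ${\rm tr}\,\Pi$. Baryons may then be smooth instantons.

The bound (B.1), applied to each Lie algebra component, replaces (4.1). In place of (5.2), with $\bar\Pi={\rm tr}\,\Pi/N_f$, we have
$$
\mathcal H\,{\rm vol}_4\ge N_f\sqrt{1+|\bar\Pi|^2}\ {\rm vol}_4+\left|\tfrac12\,{\rm tr}\,\mathcal F^2\right| .
\tag{5.14}
$$
This follows from ${\rm tr}\,|\Pi|^2\ge N_f|\bar\Pi|^2$ and $1+x^2/2\ge\sqrt{1+x^2}$. The remaining steps are unchanged. Hence (4.2), (5.6) and (5.9) hold for this action too, with the integral in (4.2) counted $N_f$ times. We do not claim that (5.6) is attained in the Yang-Mills approximation.

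## 6. Conclusion and discussion

We have shown that the U-shaped embedding of the D4/D8 model is the global ground state of the probe energy at every separation. In the singlet sector we have found the exact minimum at every baryon density. The proof rests on the two functions $S$ and $\varphi$, which account for the D8 tension and for the energy of electric flux. Their compatibility condition (3.10) is the nonlinear form of the statement that vector repulsion exceeds scalar attraction.

Since the smeared ground state saturates a bound valid for all singlet configurations, it has no modulated instability that lowers the energy. Instabilities of other homogeneous states, such as those of Ref. [13], are compatible with this. Our result does not decide which crystal is preferred at finite $\lambda$, or whether nuclei bind at subleading order.

Two extensions remain open. For non-antipodal branes we have proved (5.9) only for singlets. Outside that sector the D8-branes can carry color D4 charge, and we have only the weaker bound (4.2). For antipodal branes the two bounds agree. The second extension is to the full non-Abelian action with matrix-valued embeddings, for which one would need analogues of (4.1) and (5.2).

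## Appendix A. Gradient of the potential

We prove (3.10). On the inner segment $\varphi=U/3$, so $|d\varphi|\le1/3$.

Now fix a point on the outer segment. A star denotes a value at $U_*$, and we put
$$
r=(U/U_*)^3\ge1,\qquad s=\sqrt{f_*},\qquad c=\sqrt{1-s^2/9}.
$$
Then $k_*=s/3c\le1/\sqrt8$, and $\cos\psi\ge c$ along the whole leaf. Since $D=k_*W_*\cos\vartheta_*$ and $P/P_*\ge r^{4/3}$,
$$
\tan\psi\le k_*r^{-5/6}\,\frac{\cos\vartheta_*}{\cos\vartheta},\qquad
\frac\vartheta{\vartheta_*}\le\frac{\sin\vartheta}{\sin\vartheta_*}\le r^{-4/3}.
\tag{A.1}
$$

*Upper bound on $\varphi_p$.* For $D>0$, differentiating (3.3) and changing variables gives
$$
0\le\varphi_p=\int_\vartheta^{\vartheta_*}\frac{D\cos^3\psi}{WP'\cos^2\vartheta'}\,d\vartheta'
\le\frac{k_*\cos\vartheta_*}{P'_*}\tan\vartheta_*=\frac{s\sin\vartheta_*}{3cP'_*}.
\tag{A.2}
$$
For $D=0$ we have $\vartheta_*=\pi/2$ and $\varphi_p=s/3P'_*$, so the final bound holds again.

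*Lower bound on $j$.* The first term of (3.7) is controlled by
$$
\frac{P'_*}{P'}=\frac{3+5s^2}{8r-5+5s^2}\ge\frac{\sqrt{15}\,s}{4r}.
\tag{A.3}
$$
For the second term we use $\eta G\ge fG/8$.

On the inner segment, $G\ge G_*$ and $f/f_*\ge(P/P_*)^2$. Therefore
$$
\int_{\vartheta_*}^{\pi/2}\tilde\eta\,G\,d\vartheta'\ge\frac{s^2G_*}8\,\sin\vartheta_*\cos\vartheta_* .
\tag{A.4}
$$

On the outer segment, $U^{1/2}fG=2(v-1)/(8v-5)$ is increasing. With (A.1), this gives $fG\ge s^2G_*(\vartheta'/\vartheta_*)^{1/8}$. The first inequality in (A.1) also gives
$$
5\int_\vartheta^{\vartheta_*}\sin^2\psi\,d\vartheta'\le\tfrac58\sin\vartheta_*\cos\vartheta_* .
$$
The negative term in (3.6) is thus no larger than the contribution (A.4). Adding the two segments,
$$
\int_\vartheta^{\pi/2}\tilde\eta\,G\cos\psi\,d\vartheta'\ge\frac{cs^2G_*}8\int_\vartheta^{\vartheta_*}\left(\frac{\vartheta'}{\vartheta_*}\right)^{1/8}d\vartheta'\ge\frac{cs^2G_*}9\,\vartheta_*\left(1-r^{-3/2}\right).
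\tag{A.5}
$$
The prefactor satisfies $P'_*G_*b/p=b/(b_*\sin\vartheta_*)$, and $b/b_*\ge\sqrt{r-1}/s$. Combining (A.2), (A.3) and (A.5), we obtain
$$
\frac1\alpha\ge3c^2\left[\frac{\sqrt{15}}{4r\sin\vartheta_*}+\frac{\sqrt{r-1}}9\left(1-r^{-3/2}\right)\frac{\vartheta_*\cos\vartheta}{\sin^2\vartheta_*}\right].
\tag{A.6}
$$

As $p\to0$ at fixed $U$, we have $\vartheta_*\to0$ for $D>0$, and $s\to0$ in (A.2) for $D=0$. In both cases $\alpha\to0$, as used in §3.2.

*Uniform bound.* We have $3c^2\ge8/3$ and $\sin^2\vartheta_*\le\frac34\vartheta_*$. The latter holds because the maximum of $\sin^2x/x$ is $4x/(1+4x^2)$, taken at the root $x>1.15$ of $\tan x=2x$. Hence $1/\alpha\ge h_1+h_2$, where
$$
h_1=\frac{2\sqrt{15}}{3r},\qquad
h_2=\frac{32}{81}\sqrt{r-1}\,\left(1-r^{-3/2}\right)\sqrt{1-r^{-8/3}} .
\tag{A.7}
$$
The function $h_1$ decreases, while $h_2$ and $h_2/\sqrt r$ increase. At $r=\frac32,\frac94,3,4$, respectively,
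$$
h_1>1.72,\ 1.147,\ 0.860,\ 0.645,\qquad h_2>0.103,\ 0.292,\ 0.438,\ 0.591 .
$$
On an interval $[r_1,r_2]$ we use $1/\alpha\ge h_1(r_2)+h_2(r_1)$. For $r\ge4$, the arithmetic-geometric mean inequality gives $1/\alpha\ge2.58/r+0.295\sqrt r>1.14$.

Finally, (3.9) implies
$$
|d\varphi|^2\le\alpha^2+2\alpha\sin\psi\sin\vartheta+\sin^2\psi .
$$
Together with (A.1) and $\sin\psi\le1/3$, this gives the following upper bounds.

| $r$ | $\alpha$ | $\sin\psi$ | $\sin\vartheta$ | $\lvert d\varphi\rvert^2$ |
|---|---|---|---|---|
| $[1,3/2]$ | 0.59 | 0.34 | 1 | 0.87 |
| $[3/2,9/4]$ | 0.80 | 0.26 | 0.59 | 0.96 |
| $[9/4,3]$ | 0.87 | 0.18 | 0.34 | 0.90 |
| $[3,4]$ | 0.93 | 0.15 | 0.24 | 0.96 |
| $[4,\infty)$ | 0.88 | 0.12 | 0.16 | 0.83 |

Every entry in the last column is below one, which proves (3.10).

## Appendix B. An inequality for the DBI determinant

We prove (4.1). Let $T$ be the tangent hyperplane of $\Sigma$. Extend $\mathcal F$ by zero in the normal direction, and write $|\mathcal F|^2=\sum_{a<b}\mathcal F_{ab}^2$.

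Let $\xi$ be a decomposable four-form of unit norm, with five-dimensional kernel $K$. If $\xi|_T\ne0$, the coefficient of $\xi\wedge\frac12\mathcal F^2$ on $T$ is, up to sign, $|\xi|_T|$ times the Pfaffian of $\mathcal F$ on $T\cap K$. Its absolute value is therefore at most $\frac12|\mathcal F|_K|^2$.

The kernels of $\gamma$ and $\epsilon_4$ are spanned by the $(U,S^4)$ and $(\vec x,\tau,U)$ directions, respectively. They share only the $U$ direction, so no component $\mathcal F_{ab}$ belongs to both. Let $\Phi=\pm\gamma/\sqrt f\pm U\epsilon_4$, and define $\Phi[\mathcal F]$ by $\Phi\wedge\frac12\mathcal F^2=\Phi[\mathcal F]\,{\rm vol}$. Then
$$
\left|\Phi[\mathcal F]\right|\le\tfrac12|\mathcal F|^2\qquad\text{for every two-form }\mathcal F\text{ on }T.
\tag{B.1}
$$

Bring $\mathcal F$ to canonical form, with skew eigenvalues $f_1,\dots,f_4$ and $|f_1|$ largest. Then $\Phi[\mathcal F]=\sum_{i<j}M_{ij}f_if_j$, and (B.1) holds for all values of the $f_i$ with the same $M_{ij}$. We claim that
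$$
\Phi[\mathcal F]^2\le e_2\equiv\sum_{i<j}f_i^2f_j^2 .
\tag{B.2}
$$

Suppose first that $f_1^2\le\frac12|\mathcal F|^2$. Then $2e_2=|\mathcal F|^4-\sum f_i^4\ge\frac12|\mathcal F|^4$, and (B.2) follows from (B.1).

Otherwise, put $y=(f_2,f_3,f_4)$, so that $|f_1|>|y|$. The case $y=0$ is trivial. Write $\Phi[\mathcal F]=f_1\,l(y)+m(y)$, with $l$ linear and $m$ quadratic. Applying (B.1) to $(\pm|y|,y)$ gives $|y||l(y)|+|m(y)|\le|y|^2$. Hence $|\Phi[\mathcal F]|\le|f_1||y|\le\sqrt{e_2}$, which is (B.2).

From (B.1) and (B.2),
$$
\det(1+\mathcal F)=\prod_i(1+f_i^2)\ge1+|\mathcal F|^2+e_2\ge\left(1+|\Phi[\mathcal F]|\right)^2 .
$$
Choosing the two signs in $\Phi$ so that both terms are positive gives (4.1).
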